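\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{float,algorithm}
\usepackage[noend]{algpseudocode}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\mypara}[1]{\medskip \noindent {\bf #1}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\LP}{\mathrm{LP}}
\newcommand{\Flow}{\operatorname{Flow}}
\newcommand{\df}{\operatorname{def}}

\begin{document}
\title{Parity based Approximation Algorithms \\ for Flexible Network Design}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In flexible network design every edge is \emph{safe} or \emph{unsafe}, and one seeks a cheap subgraph in which prescribed vertex pairs keep $p$ edge-disjoint paths whichever $q$ unsafe edges fail. Chekuri and Jain \cite{CJ22} proved two theorems in this model, one for a single pair (Flex-ST) and one for all pairs (FGC). We give simpler proofs of both.
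\begin{itemize}
\item For $(2,2)$-Flex-ST, four minimum-cost flow computations give a $4$-approximation, where the earlier ratio was $5$. The proof uses no uncrossing and no ring families. It rests on the fact that an $s$-$t$ path crosses every $s$-$t$ cut an odd number of times.
\item For FGC, one uncrossing lemma gives the ratios $2q+2$ for $(2,q)$, $2p+4$ for $(p,2)$, $4p+4$ for $(p,3)$, and $4p+6$ (in place of $6p+4$) for $(p,4)$ with $p$ even.
\end{itemize}
All ratios hold against the basic cut LP.
\end{abstract}

\section{Introduction}
Classical survivable network design treats all edges as equally likely to fail. Adjiashvili \cite{Adj13} proposed a model in which only some of them can. We are given an undirected graph $G=(V,E)$, costs $c:E\to\mathbb{R}_{\ge0}$, and a partition of $E$ into \emph{safe} edges $\calS$ and \emph{unsafe} edges $\calU$. Two vertices are \emph{$(p,q)$-flex-connected} in $H\subseteq E$ if $H\setminus F$ contains $p$ edge-disjoint paths between them for every set $F$ of at most $q$ unsafe edges. The problem $(p,q)$-Flex-ST asks for a cheapest $H$ in which a given pair $s,t$ is $(p,q)$-flex-connected. The problem $(p,q)$-FGC \cite{AHM22,BCHI24} asks the same for all pairs at once.

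\mypara{Motivation and recent work:}
Adjiashvili, Hommelsheim, M\"uhlenthaler and Schaudt \cite{AHMS20} studied the single pair problem with $p=1$ or $q=1$. For FGC, Boyd, Cheriyan, Haddadan and Ibrahimpur \cite{BCHI24} obtained the ratios $q+1$ when $p=1$, $4$ when $q=1$, and $O(q\log |V|)$ in general. Chekuri and Jain \cite{CJ22} then gave ratios independent of $|V|$ in several cases with $p,q\ge2$. Their two main theorems are:
\begin{itemize}
\item[(A)] a $5$-approximation for $(2,2)$-Flex-ST;
\item[(B)] the ratios $2q+2$ for $(2,q)$-FGC, $2p+4$ for $(p,2)$-FGC, $4p+4$ for $(p,3)$-FGC, and $6p+4$ for $(p,4)$-FGC with $p$ even.
\end{itemize}
In \cite{CJ24} they extend the ring family method behind (A) to a $(p+q)^{O(p)}$-approximation, running in time $|V|^{O(p+q)}$, whenever $p+q>pq/2$. The ratio for $(2,2)$ is again $5$.

Parts of (B) have been improved. Bansal, Cheriyan, Grout and Ibrahimpur \cite{BCGI23}, in work concurrent with \cite{CJ22}, approximate $(p,2)$-FGC within $6$ for even $p$ and $20$ for odd $p$. Nutov \cite{Nut23} lowered the latter to $7+\epsilon$, and Bansal \cite{Ban23} approximates $(p,3)$-FGC within $12$. Apart from the ratio $6$, these results need a primal-dual analysis beyond uncrossable families or a finer study of how near-minimum cuts cross. For general $p,q$, Ibrahimpur and V\'egh \cite{IV25} give an $O(\log|V|)$-approximation. Chandrasekaran and Kalathur \cite{CK26} report a recent $(p+q)^{O(pq)}$-approximation, which we know only from their account. As stated, these two general bounds do not imply (B).

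\subsection{Our contribution}
We give short proofs of (A) and (B), each in a slightly stronger form.

\begin{theorem}\label{thm:st}
$(2,2)$-Flex-ST can be approximated within a factor of $4$ using four minimum-cost flow computations.
\end{theorem}

\begin{theorem}\label{thm:fgc}
$(p,q)$-FGC can be approximated in polynomial time within a factor of
\begin{enumerate}
\item[(i)] $2q+2$, for $p\in\{1,2\}$ and all $q\ge0$;
\item[(ii)] $4+2p(q-1)$, for all $p\ge1$ and $q\in\{1,2,3\}$;
\item[(iii)] $6+2p(q-2)$, for all even $p\ge2$ and $q\in\{2,3,4\}$.
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:fgc} contains (B), since $4p+6\le 6p+4$. The algorithms are deterministic, and $p$ and $q$ may be part of the input. As in \cite{CJ22}, the ratios also bound the integrality gap of an LP relaxation. The appendix shows that the proof of Theorem~\ref{thm:st} gives a polynomial-time $O(p^2)$-approximation for $(p,2)$-Flex-ST, to be compared with the ratio $p^{O(p)}$ in \cite{CJ24}.

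\mypara{Barriers and techniques:}
The difficulty in both problems is that the cuts violated by a partial solution need not form an uncrossable family.

The proof of (A) starts from a flow of value $4$ in which safe edges have capacity $2$. It classifies the ways in which two violated cuts can cross, and deduces that the violated cuts whose safe edges lie on a common $s$-$t$ path form a ring family. It then extracts three suitable paths from a flow decomposition and calls an algorithm for covering ring families. We keep the capacities $2$ and $1$ and the idea of grouping cuts by a path, but we buy two disjoint paths \emph{first}, as \cite{AHMS20} do for a single failure. By parity, every cut that still matters has exactly one edge on each path. After one more flow the violated cuts follow one of two explicit patterns, and a further flow repairs each pattern. The analysis never compares two cuts, and its only tools are the max-flow min-cut theorem and flow integrality.

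For (B) the simplification is in the analysis. We keep the scheme of \cite{CJ22}, which covers violated cuts in order of size and then of number of safe edges. That paper proves uncrossability separately for $p=2$, for $q\le3$ and for $q=4$, and imports the case $q=1$ from \cite{BCHI24}. Its argument for $q=4$ includes a parity count of the safe edges between two corners of a crossing pair. We show that this count, applied directly, settles all four cases together. It also recovers the ratio $6$ of \cite{BCGI23}.

\mypara{Organization:}
Section~\ref{sec:prelim} gives the lower bound and the standard tools. Sections~\ref{sec:st} and~\ref{sec:fgc} prove Theorems~\ref{thm:st} and~\ref{thm:fgc}, independently of each other.

\section{Preliminaries}\label{sec:prelim}
Parallel edges are allowed, and we assume that the instance is feasible. In Flex-ST a \emph{cut} is a vertex set containing $s$ but not $t$. In FGC it is any nonempty proper subset of $V$. Let $\delta(S)$ be the set of edges with exactly one end in $S$. For $H\subseteq E$ put
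\[
\delta_H(S)=\delta(S)\cap H,\qquad d_H(S)=|\delta_H(S)|,\qquad \sigma_H(S)=|\delta_H(S)\cap\calS|.
\]
The worst failure of at most $q$ unsafe edges leaves $\max\{\sigma_H(S),\,d_H(S)-q\}$ edges of $\delta_H(S)$. We therefore define the \emph{deficiency} of a cut as
\[
\df_H(S)=\min\{p-\sigma_H(S),\ p+q-d_H(S)\},
\]
and call the cut \emph{violated} if its deficiency is positive. By Menger's theorem, $H$ is feasible if and only if no cut is violated.

\mypara{LP Relaxation:}
Let $\LP$ be the minimum of $\sum_e c_ex_e$ over all $x\in[0,1]^E$ such that
\[
x(\delta(S)\setminus F)\ge p\qquad\text{for every cut $S$ and every $F\subseteq\calU$ with $|F|\le q$.}
\]
Every feasible edge set costs at least $\LP$. The relaxation in \cite{CJ22} has further constraints, so our bounds hold against it too. We fix an optimal $x$ for the analysis; the algorithms do not need it.

\mypara{Augmentation:}
All our cost bounds come from the next observation, which \cite{CJ22} makes for deficiency one.

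\begin{lemma}\label{lem:lp}
For every $H\subseteq E$ and every cut $S$, we have $x(\delta(S)\setminus H)\ge\df_H(S)$.
\end{lemma}
\begin{proof}
Let $F$ consist of $q$ unsafe edges of $\delta_H(S)$, or all of them if there are fewer. The edges of $H$ contribute at most $\max\{\sigma_H(S),\,d_H(S)-q\}=p-\df_H(S)$ to the sum $x(\delta(S)\setminus F)$, which is at least $p$.
\end{proof}

The remaining preliminaries are used only for FGC.

\mypara{Uncrossable families and small cuts:}
A family $\calC$ of cuts is \emph{uncrossable} if, for all $A,B\in\calC$, it contains both $A\cap B$ and $A\cup B$, or both $A\setminus B$ and $B\setminus A$. An edge set \emph{covers} $\calC$ if it meets $\delta(S)$ for every $S\in\calC$. We use three classical algorithms; the proof of (B) in \cite{CJ22} needs the same three tasks.

\begin{theorem}\label{thm:tools}
Each of the following can be done in deterministic polynomial time.
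\begin{enumerate}
\item[(a)] \cite{Jain01} In a $p$-edge-connected graph with nonnegative costs $c$, find a $p$-edge-connected spanning subgraph of cost at most
$2\min\{c\cdot y:\ 0\le y\le1,\ y(\delta(S))\ge p\text{ for all cuts }S\}$.
\item[(b)] \cite{WGMV95} Given an explicitly listed uncrossable family $\calC$ and a graph with nonnegative costs $c$ whose edges cover $\calC$, find a cover of cost at most
$2\min\{c\cdot y:\ y\ge0,\ y(\delta(S))\ge1\text{ for all }S\in\calC\}$.
\item[(c)] \cite{NNI97} In a connected graph with positive capacities, list all cuts whose capacity is at most twice the minimum.
\end{enumerate}
\end{theorem}

\mypara{Submodularity and posimodularity:}
Two sets $A,B$ divide $V$ into four \emph{corners}, which form two \emph{opposite pairs}, $\{A\cap B,\ V\setminus(A\cup B)\}$ and $\{A\setminus B,\ B\setminus A\}$. For any edge set $H$, any opposite pair $\{X,X'\}$ satisfies
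\begin{equation}\label{eq:sub}
d_H(X)+d_H(X')\le d_H(A)+d_H(B).
\end{equation}
Also, for any disjoint sets $X,Y$,
\begin{equation}\label{eq:split}
d_H(X)+d_H(Y)-d_H(X\cup Y)=2\cdot(\text{number of edges of $H$ between $X$ and $Y$}).
\end{equation}
Both facts apply to $\sigma_H=d_{H\cap\calS}$, with only safe edges counted.

\section{A $4$-approximation for $(2,2)$-Flex-ST}\label{sec:st}
The algorithm uses a single subroutine. Given an edge set $H$, positive integer weights $w$ on $H$ and an integer target $k$, call $k-w(\delta_H(S))$ the \emph{shortfall} of the cut $S$.

\begin{lemma}\label{lem:flow}
Suppose that every cut $S$ with positive shortfall has shortfall at most $\df_H(S)$. Then one minimum-cost flow computation finds a set $J=\Flow(H,w,k)\subseteq E\setminus H$ such that $c(J)\le\LP$ and $d_J(S)$ is at least the shortfall of $S$ for every cut $S$.
\end{lemma}
\begin{proof}
Give each $e\in H$ capacity $w_e$ and cost $0$, and each $e\notin H$ capacity $1$ and cost $c_e$. By Lemma~\ref{lem:lp}, every cut has capacity at least $k$ even if the capacity of each $e\notin H$ is lowered to $x_e$. So there is an $s$-$t$ flow of value $k$ and cost at most $\LP$. Compute an integral minimum-cost flow of value $k$, and let $J$ be the edges outside $H$ that it uses. Then $c(J)\le\LP$, and $w(\delta_H(S))+d_J(S)\ge k$ for every cut.
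\end{proof}

Now let $p=q=2$, so that a cut is violated when it has at most three edges and at most one of them is safe.

\begin{algorithm}[H]
\caption{$(2,2)$-Flex-ST by four flows}\label{alg:st}
\begin{algorithmic}[1]
\State $P\gets P_1\cup P_2$, a cheapest pair of edge-disjoint $s$-$t$ paths
\State $J\gets\Flow(P,w,4)$, where $w$ is $2$ on $P\cap\calS$ and $1$ on $P\cap\calU$
\State $H\gets P\cup J$
\For{$i=1,2$}
  \State $Z_i\gets(P_i\cap\calU)\ \cup\ ((P\setminus P_i)\cap\calS)\ \cup\ (J\cap\calU)$
  \State $J_i\gets\Flow(H,w_i,4)$, where $w_i$ is $1$ on $Z_i$ and $4$ on $H\setminus Z_i$
\EndFor
\State \Return $H\cup J_1\cup J_2$
\end{algorithmic}
\end{algorithm}

Call a cut $S$ \emph{thin} if $d_P(S)\le3$. Each path crosses $S$ an odd number of times, so \emph{a thin cut has exactly one edge of each path}. For a thin cut let $j(S)\in\{0,1,2\}$ count the unsafe edges among these two.

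\begin{lemma}\label{lem:second}
We have $c(J)\le\LP$, and $d_J(S)\ge j(S)$ for every thin cut $S$.
\end{lemma}
\begin{proof}
In line 2 only thin cuts can have positive shortfall. For a thin cut $S$, the shortfall and $\df_P(S)$ both equal $j(S)$. Apply Lemma~\ref{lem:flow}.
\end{proof}

\begin{lemma}\label{lem:pattern}
Let $S$ be a cut and let $m=\min_i w_i(\delta_H(S))$. If $S$ is violated in $H$ then $m=3$, and otherwise $m\ge4$.
\end{lemma}
\begin{proof}
If $d_H(S)\ge4$, then $S$ is not violated and $m\ge4$. So let $d_H(S)\le3$. Then $S$ is thin, and $j(S)\le d_J(S)\le1$.

If $j(S)=0$, both path edges are safe. So $S$ is not violated, and $m\ge4$ because, for each $i$, the edge on $P_i$ has $w_i$-weight $4$.

If $j(S)=1$, then $\delta_H(S)$ consists of an unsafe edge of some $P_i$, a safe edge of the other path, and one edge $e\in J$. If $e$ is safe, then $S$ is not violated, and $m\ge4$ because of $e$. If $e$ is unsafe, then $S$ is violated and all three edges lie in $Z_i$, so $m=3$.
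\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:st}]
Line 1 is a minimum-cost flow of value $2$, and Lemma~\ref{lem:flow}, applied to the empty edge set with $k=2$, gives $c(P)\le\LP$. Lemma~\ref{lem:second} gives $c(J)\le\LP$. By Lemma~\ref{lem:pattern}, a cut with positive shortfall in line 6 is violated and has shortfall $1$. Thus Lemma~\ref{lem:flow} applies, and $c(J_i)\le\LP$ for $i=1,2$. By Lemma~\ref{lem:pattern} again, every cut violated in $H$ has weight $3$ under some $w_i$. It therefore has three edges in $H$ and receives a fourth from $J_i$. The output is feasible and costs at most $4\,\LP$.
\end{proof}

\section{Approximation Algorithms for FGC}\label{sec:fgc}
Let $r$ be the smallest even integer greater than $p$. Every case of Theorem~\ref{thm:fgc} satisfies
\begin{equation}\label{eq:range}
p\le2\qquad\text{or}\qquad p+q\le r+2,
\end{equation}
which we assume from now on. Phase $k$ of the algorithm repairs the violated cuts that have $k$ edges. The phase is \emph{short} if $p\le2$ or $k<r$, and then it covers these cuts in one stage. Otherwise it is \emph{long}, and it covers them in $p$ stages, as in \cite{CJ22}. We write $d$ and $\sigma$ for $d_H$ and $\sigma_H$, where $H$ is the current edge set.

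\begin{algorithm}[H]
\caption{$(p,q)$-FGC in stages}\label{alg:fgc}
\begin{algorithmic}[1]
\State $H\gets$ a $p$-edge-connected spanning subgraph, by Theorem~\ref{thm:tools}(a)
\For{$k=p,\dots,p+q-1$}
  \For{$i=0,\dots,p-1$ (only $i=p-1$ if phase $k$ is short)}
    \State $\calC\gets\{\text{cuts }S:\ d(S)=k,\ \sigma(S)\le i\}$
    \State add to $H$ a cover of $\calC$ from $E\setminus H$, by Theorem~\ref{thm:tools}(b)
  \EndFor
\EndFor
\State \Return $H$
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:inv}
Once all stages before stage $(k,i)$ have covered their families, the following hold.
\begin{enumerate}
\item[(I1)] Every cut with $d<k$ has $\sigma\ge p$.
\item[(I2)] If phase $k$ is long, every cut with $d=k$ has $\sigma\ge i$.
\end{enumerate}
After the last stage, $H$ is feasible.
\end{lemma}
\begin{proof}
(I1) is vacuous for $k=p$ and is preserved when edges are added. (I2) is trivial for $i=0$. After stage $(k,i)$ no cut has both $d\le k$ and $\sigma\le i$. Indeed, such a cut satisfied both bounds before the stage, so by (I1) it had $d=k$, belonged to $\calC$, and gained an edge. This gives (I2) for $i+1$ and, when $i=p-1$, gives (I1) for $k+1$. Finally, (I1) for $k=p+q$ is feasibility.
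\end{proof}

\begin{lemma}\label{lem:uncross}
In every stage, $\calC$ is uncrossable.
\end{lemma}
\begin{proof}
Let $A,B\in\calC$. As $\calC$ is closed under complements, we need an opposite pair of corners that both lie in $\calC$, and we are free to swap $A$ and $B$ or to complement either. If a corner is empty, say $A\cap B$, then $A\setminus B=A$ and $B\setminus A=B$ form such a pair. So let all four corners be cuts, and suppose that neither opposite pair is contained in $\calC$. Put $\ell=k$ in a short phase and $\ell=k-1$ in a long phase.

\emph{Each opposite pair has a corner with $\sigma\ge p$ and $d\le\ell$.} If one of its corners has $d<k$, this is (I1). Otherwise both have $d=k$, by \eqref{eq:sub}. One of them is outside $\calC$ and so has $\sigma>i$; the other then has $\sigma<i$, by \eqref{eq:sub} for safe edges. By (I2) the phase is short. Hence $i=p-1$ and $\ell=k$, and the former corner is as required.

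Take such a corner from each pair. By symmetry they are $X=A\cap B$ and $Y=A\setminus B$. Let $a$ be the number of safe edges of $H$ between them. By \eqref{eq:split},
\[
2a=\sigma(X)+\sigma(Y)-\sigma(A)\ge2p-(p-1)>p,
\]
and so $2a\ge r$ because $2a$ is even. These $a$ edges lie in $\delta(B)$, so $p<2a\le2(p-1)$, which forces $p\ge3$. Applying \eqref{eq:split} to all edges of $H$ gives
\[
r\ \le\ 2a\ \le\ d(X)+d(Y)-d(A)\ \le\ 2\ell-k.
\]
But $p\ge3$, so a short phase has $2\ell-k=k<r$, and a long phase has $2\ell-k=k-2\le p+q-3<r$ by \eqref{eq:range}. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fgc}]
Line 1 costs at most $2\,\LP$, since $x(\delta(S))\ge p$ for every cut. In each stage the cuts of $\calC$ are violated, so $x(\delta(S)\setminus H)\ge1$ for all $S\in\calC$ by Lemma~\ref{lem:lp}. By Lemma~\ref{lem:uncross} and Theorem~\ref{thm:tools}(b), the stage finds a cover of cost at most $2\,\LP$. The output is feasible by Lemma~\ref{lem:inv}, and the ratio is at most $2+2N$, where $N$ is the number of stages.

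In case (i) all phases are short, so $N=q$. In case (ii) phase $p$ is short, so $N\le1+p(q-1)$. In case (iii) phases $p$ and $p+1$ are short, so $N\le2+p(q-2)$. These give the stated ratios.

For the running time, feasibility implies $p\le|E|$, and we may assume $q\le|E|$. So it suffices to list $\calC$ in polynomial time, which we do with the capacities of Boyd et al.\ \cite{BCHI24}. Give the safe edges of $H$ capacity $k$ and its unsafe edges capacity $p\le k$. By (I1) every cut has capacity at least $pk$, while a cut in $\calC$ has capacity at most $k(p-1)+pk<2pk$. Hence $\calC$ is contained in the list produced by Theorem~\ref{thm:tools}(c).
\end{proof}

\begin{thebibliography}{99}
\bibitem{Adj13} D.~Adjiashvili. Fault-tolerant shortest paths --- beyond the uniform failure model. arXiv:1301.6299, 2013.

\bibitem{AHM22} D.~Adjiashvili, F.~Hommelsheim, and M.~M\"uhlenthaler. Flexible graph connectivity. \emph{Mathematical Programming}, 192:409--441, 2022.

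\bibitem{AHMS20} D.~Adjiashvili, F.~Hommelsheim, M.~M\"uhlenthaler, and O.~Schaudt. Fault-tolerant edge-disjoint paths --- beyond uniform faults. arXiv:2009.05382, 2020.

\bibitem{Ban23} I.~Bansal. A global analysis of the primal-dual method for edge augmentation problems. arXiv:2308.15714.

\bibitem{BCGI23} I.~Bansal, J.~Cheriyan, L.~Grout, and S.~Ibrahimpur. Improved approximation algorithms by generalizing the primal-dual method beyond uncrossable functions. In \emph{ICALP}, 2023. arXiv:2209.11209.

\bibitem{BCHI24} S.~Boyd, J.~Cheriyan, A.~Haddadan, and S.~Ibrahimpur. Approximation algorithms for flexible graph connectivity. \emph{Mathematical Programming}, 204:493--516, 2024.

\bibitem{CK26} K.~Chandrasekaran and K.~Kalathur. Flexible edge cover: a disjunctive programming driven approximation. arXiv:2611.10189, 2026.

\bibitem{CJ22} C.~Chekuri and R.~Jain. Augmentation based approximation algorithms for flexible network design. arXiv:2209.12273, 2022.

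\bibitem{CJ24} C.~Chekuri and R.~Jain. Approximation algorithms for network design in non-uniform fault models. arXiv:2403.15547, 2024. Preliminary version in \emph{ICALP}, 2023.

\bibitem{IV25} S.~Ibrahimpur and L.~A. V\'egh. An $O(\log n)$-approximation algorithm for $(p,q)$-flexible graph connectivity via independent rounding. arXiv:2501.12549, 2025.

\bibitem{Jain01} K.~Jain. A factor 2 approximation algorithm for the generalized Steiner network problem. \emph{Combinatorica}, 21(1):39--60, 2001.

\bibitem{NNI97} H.~Nagamochi, K.~Nishimura, and T.~Ibaraki. Computing all small cuts in an undirected network. \emph{SIAM Journal on Discrete Mathematics}, 10(3):469--481, 1997.

\bibitem{Nut23} Z.~Nutov. Improved approximation algorithms for some capacitated $k$ edge connectivity problems. arXiv:2307.01650, 2023.

\bibitem{WGMV95} D.~P. Williamson, M.~X. Goemans, M.~Mihail, and V.~V. Vazirani. A primal-dual approximation algorithm for generalized Steiner network problems. \emph{Combinatorica}, 15(3):435--454, 1995.
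\end{thebibliography}

\section{Appendix}
\subsection{An $O(p^2)$-approximation for $(p,2)$-Flex-ST}
The parity argument of Section~\ref{sec:st} needs $q=2$ but not $p=2$. The following extension is not used in the proofs of the main theorems.

\begin{theorem}
For every $p\ge2$, $(p,2)$-Flex-ST can be approximated in polynomial time within a factor of $1+p(p+1)/2$.
\end{theorem}
\begin{proof}
Let $P$ be a cheapest union of $p$ edge-disjoint $s$-$t$ paths $P_1,\dots,P_p$. By Lemma~\ref{lem:flow}, $c(P)\le\LP$. Call a cut $S$ thin if $d_P(S)\le p+1$. By parity it then has exactly one edge of each path. If $j(S)$ of these edges are unsafe, then $\df_P(S)=\min\{j(S),2\}$.

For each pair of paths compute $\Flow(P,w,p+2)$, where $w$ is $2$ on the safe edges of those two paths and $1$ on the rest of $P$. Only thin cuts can have positive shortfall. The shortfall of a thin cut $S$ is its number of unsafe edges on the two paths, which is at most $\df_P(S)$, so Lemma~\ref{lem:flow} applies. The union $J$ of the resulting sets costs at most $\binom p2\LP$, and $d_J(S)\ge\min\{j(S),2\}$ for every thin cut.

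Put $H=P\cup J$. For $i=1,\dots,p$ define $Z_i$ as in Algorithm~\ref{alg:st}, and let $w_i$ be $1$ on $Z_i$ and $p+2$ on $H\setminus Z_i$. A cut with $d_H(S)\le p+1$ is thin and has $j(S)\le d_J(S)\le1$. It is therefore violated exactly when $j(S)=1$ and its one edge of $J$ is unsafe. This is also exactly when $\delta_H(S)\subseteq Z_i$ for some $i$, and in that case $d_H(S)=p+1$. Hence $\min_i w_i(\delta_H(S))$ equals $p+1$ on violated cuts and is at least $p+2$ on all other cuts. By Lemma~\ref{lem:flow}, the $p$ sets $\Flow(H,w_i,p+2)$ cost at most $\LP$ each, and together they give every violated cut the one edge it lacks. The total cost is at most $\bigl(1+\binom p2+p\bigr)\LP$.
\end{proof}

\end{document}
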